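\documentclass[aps,prl,reprint,showpacs]{revtex4-1}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Exact and Transferable Tight-Binding Hamiltonians for Photonic
Materials without Periodicity or a Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that light in an arbitrary arrangement of dielectric scatterers
is described exactly, below any chosen frequency, by an orthogonal and
frequency independent tight-binding (TB) Hamiltonian. No fit,
periodicity, band gap or high contrast limit is needed. The matrix
elements, and their dependence on the environment, fall off with
distance $r$ as $\exp(-r/\ln^2 r)$, uniformly over all arrangements. We
determine which decay laws can be reached, and show that the decay is
exponential when the cutoff lies in a gap. The result holds for both
polarizations in 2D and for Maxwell's equations in 3D. For E-polarized
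waves we give explicit conditions under which one $s$ and two $p$
orbitals per rod suffice, in the presence of disorder in position, size
and dielectric constant.
\end{abstract}
\pacs{42.70.Qs, 41.20.Jb, 71.15.-m}
\maketitle

Much of the current work on photonic band gap (PBG) materials is phrased
in terms of lattice models borrowed from electrons \cite{review}. The
analogy has a weak point. An atomic level is bound while a Mie resonance
radiates, so it is not evident that a dielectric array has a short
ranged tight-binding (TB) description at all. Recent designs avoid the
question by adding metal, or a host with a gap, to cut off the radiation
\cite{confined}. For plain rods in vacuum, Lidorikis, Sigalas, Economou
and Soukoulis \cite{lses} gave an empirical answer. They fitted $s$ and
$p$ matrix elements to the bands of rods with $\epsilon=100$, added a
plane wave to describe long wavelengths, and rescaled the parameters
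according to the environment, following Ref.~\cite{tang}.
Transferability was checked numerically on a supercell with one
displaced rod. Their model presumes wide gaps and comes without an
error bound.

Parts of this picture have since been made precise. Photonic Wannier
functions \cite{busch} need no fit, but they belong to one periodic
host. For nonperiodic systems of high contrast resonators, Ammari and
co-workers \cite{ammari} derived a capacitance matrix that can be
assembled from local patches; it becomes exact only at infinite
contrast. For electrons, frozen window Wannier functions \cite{souza}
and quasiatomic orbitals \cite{quambo} reproduce all states below a
threshold, and their localization was studied numerically. Cornean
{\em et al.} \cite{cornean} proved that $N$ bands of a generic periodic
metal are spanned by $N+1$ Wannier functions that decay faster than any
power, though in general not exponentially. Rigorous Wannier
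constructions without periodicity assume a gap \cite{lsw}. We know of no
earlier proof that a TB model can be exact, short ranged and
transferable when both periodicity and a gap are absent.

Here we construct such a model. As in Refs.~\cite{souza,quambo}, we
choose orbitals whose span contains every mode below the cutoff. They
are obtained by reconstructing a field from a few moments per scatterer,
an idea from irregular sampling theory \cite{sampling}. The closest
technique is that of Kerkyacharian and Petrushev \cite{kp}, who built
overcomplete band limited frames with subexponential decay. What we add
is an orthonormal basis attached to the scatterers, bounds on its range
and environment dependence that hold for all arrangements at once, and
a proof that the three orbitals of Ref.~\cite{lses} are enough.

We set $c=1$ and fix $0<b<R$ and $\epsilon_0\ge1$. A {\em medium} in
dimension $d=2$ or $3$ consists of a measurable dielectric function with
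$1\le\epsilon(\vec r)\le\epsilon_0$ and a set of sites $\vec r_i$. The
sites are at least $2b$ apart, and every point lies within $R$ of a
site. The Voronoi cell $C_i$ is therefore convex and lies between the
balls of radii $b$ and $R$ about $\vec r_i$. A site may be empty, so
vacancies, waveguides and surfaces are included. We also count as media
the {\em clusters}, in which the field is confined to the interior
$\Lambda$ of a union of cells and only the sites in $\Lambda$ carry
orbitals. Otherwise $\Lambda=\mathbb R^d$.

The squared frequencies form the spectrum of $H=T^\dagger T$, where $T$
acts on the Sobolev space $H^1_0(\Lambda)$ as
\begin{equation}
Tu=\nabla u,\quad \epsilon^{-1/2}\nabla u,\quad
(\epsilon^{-1/2}\nabla\times u,\ \nabla\cdot u).
\end{equation}
These three cases describe E-polarized waves, H-polarized waves and the
magnetic field in 3D. The norm is $\|u\|^2=\int\epsilon|u|^2$ in the
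first case and $\int|u|^2$ in the others. The norm of $Tu$ is
unweighted, and in all cases $\int|\nabla u|^2\le\epsilon_0\|Tu\|^2$.
In 3D the divergence term adds decoupled longitudinal modes, which we
remove later.

Decay is measured by a continuous concave function $w$ with $w(0)=0$,
$w(r)\ge\ln(1+r)$ and
\begin{equation}
\int_1^\infty \frac{w(r)}{r^2}\,dr<\infty .
\label{ingham}
\end{equation}
An example is $w\simeq r/\ln^2r$ at large $r$. Any such $w$ is
increasing and subadditive, and $w(r)/r\to0$.

Our result is the following. Fix $w$ and two frequencies
$0<\Omega<\Omega_1$. There is an integer $n$, and a rule that assigns to
every medium $n$ real orthonormal orbitals $\Psi_{im}$ per site. The
rule is covariant under translations, rotations and reflections. Write
$\Psi\xi=\sum\xi_{im}\Psi_{im}$ and let
\begin{equation}
h=(T\Psi)^\dagger T\Psi
\label{h}
\end{equation}
be the TB Hamiltonian, with $n\times n$ blocks $h_{ij}$. Then, with
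constants that do not depend on the medium:

(i) {\em The model is exact.} For every bounded Borel function $F$ that
vanishes outside $[0,\Omega^2]$,
\begin{equation}
F(H)=\Psi F(h)\Psi^\dagger .
\label{exact}
\end{equation}
Thus $H$ and $h$ are unitarily equivalent up to the cutoff, and $h$ has
no spurious states there.

(ii) {\em It is short ranged.} We have
$\|h_{ij}\|\le Ce^{-w(|\vec r_i-\vec r_j|)}$. The part of $\Psi_{im}$
farther than $L$ from $\vec r_i$ has norm at most $Ce^{-w(L)}$.

(iii) {\em It is transferable.} If two media coincide within a distance
$L$ of $\vec r_i$, then $\|h_{ij}-h'_{ij}\|\le Ce^{-w(L)}$ for all $j$.

(iv) Among media with no spectrum in $(\Omega^2,\Omega_1^2)$, (ii) and
(iii) hold with $w(r)$ replaced by $\gamma r$, for some $\gamma>0$.

(v) For E-polarized waves and rods that satisfy Eqs.~(\ref{c1}),
(\ref{c2}) and (\ref{c3}) below, one can take $n=3$, with orbitals of
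type $s$, $p_x$ and $p_y$.

We begin with the orbitals. Let $\chi_1,\dots,\chi_n$ be real functions
on the ball of radius $R$, orthonormal without weight, whose span is
invariant under rotations and reflections. Let $\phi_1,\dots,\phi_n$ be
real $H^1_0$ functions on the ball of radius $b$ that transform in the
same way and obey $\int\chi_m\cdot\phi_l=\delta_{ml}$. Define
\begin{align}
(Su)_{im}&=\int_{C_i}\chi_m(\vec r-\vec r_i)\cdot u(\vec r)\,d\vec r,
\nonumber\\
W\xi&=\sum_{i,m}\xi_{im}\,\phi_m(\vec r-\vec r_i).
\end{align}
Then $SW=1$, and $\|S\|\le1$ by Bessel's inequality. Let
$\mathcal E(\omega)$ be the spectral subspace of $H$ for
$[0,\omega^2]$. We will choose the $\chi_m$ so that, for one
$\sigma\in(0,1]$ and all media,
\begin{equation}
\|S\psi\|^2\ge\sigma\|\psi\|^2
\qquad\text{for }\psi\in\mathcal E(\Omega_1).
\label{sample}
\end{equation}
This inequality, proved further on, takes the place of a gap.

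Take a smooth even function $g$ with $0\le g\le1$, equal to $1$ on
$[-\Omega,\Omega]$ and to $0$ outside $(-\Omega_1,\Omega_1)$. Put
$P=g(\sqrt H)$ and
\begin{equation}
G=1-P^2+PS^\dagger SP .
\end{equation}
Since $Pu\in\mathcal E(\Omega_1)$, Eq.~(\ref{sample}) gives
$\langle u,Gu\rangle\ge\|u\|^2-(1-\sigma)\|Pu\|^2$. Hence
$\sigma\le G\le1$, and we can define
\begin{align}
U&=PG^{-1}PS^\dagger,\qquad \Phi=U+W(1-SU),\nonumber\\
\Psi&=\Phi\,(\Phi^\dagger\Phi)^{-1/2}.
\label{orb}
\end{align}
The last step is L\"owdin's orthonormalization \cite{lowdin}. It is
allowed because $S\Phi=1$, which implies $\Phi^\dagger\Phi\ge1$. The
operators $TP$ and $TW$ are bounded, so $h$ is bounded. Every step is
real and covariant.

To prove (i), let $\psi\in\mathcal E(\Omega)$. Then $P\psi=\psi$ and
$G\psi=PS^\dagger S\psi$. Therefore $US\psi=\psi$ and
$\Phi S\psi=\psi$. So $\psi$ lies in the span of the orbitals, that is,
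$\Psi\Psi^\dagger\psi=\psi$. For every $\xi$,
\begin{equation}
\langle\xi,h\Psi^\dagger\psi\rangle=\langle T\Psi\xi,T\psi\rangle
=\langle\xi,\Psi^\dagger H\psi\rangle .
\label{inter}
\end{equation}
Thus $\Psi^\dagger$ maps $\mathcal E(\Omega)$ isometrically onto a
subspace that reduces $h$, and there it carries $H$ into $h$. If
$\xi\ne0$ is orthogonal to this subspace, then $\Psi\xi$ is orthogonal
to $\mathcal E(\Omega)$, and so
$\langle\xi,h\xi\rangle=\|T\Psi\xi\|^2>\Omega^2\|\xi\|^2$. The rest of
$h$ therefore has no spectral weight in $[0,\Omega^2]$, which proves
Eq.~(\ref{exact}).

For (ii) and (iii) we choose $g$ by Ingham's method \cite{ingham}. Let
$\delta=(\Omega_1-\Omega)/2$. For positive integers $N$ and $j$, let
$t_{Nj}$ solve $Nw(t)=j$. By Eq.~(\ref{ingham}),
\[
\sum_j\frac1{t_{Nj}}=\int_0^\infty\lfloor Nw(r)\rfloor\frac{dr}{r^2}
<\infty ,
\]
so there are $j_N$ with $\sum_{j>j_N}e/t_{Nj}\le2^{-N}\delta$. Let $g$
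be the indicator function of $[-\Omega-\delta,\Omega+\delta]$ convolved
with the uniform probability distributions on $[-e/t_{Nj},e/t_{Nj}]$,
for all $N$ and all $j>j_N$. Their half widths add up to at most
$\delta$, as required. Each contributes to the Fourier transform
$\hat g(t)$ a factor of modulus at most $1$, and at most $1/e$ when
$t_{Nj}\le|t|$. Hence
\begin{equation}
|\hat g(t)|+|\hat g'(t)|\le C_Ne^{-Nw(|t|)}\quad\text{for every }N.
\label{ghat}
\end{equation}
The bound on $\hat g'$ follows by interpolation between $\hat g$ and
the bounded function $\hat g''$.

To compare different media we absorb the weight of the norm into the
field and extend all fields, sequences and operators by zero. For
$z\in\mathbb Z^d$, let $1_z$ restrict a field or a sequence to the unit
cube centered at $z$. For a pair of media, let $L_z$ be the distance
from $z$ to the region where their sites, dielectric functions or
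domains differ. We call an operator $K$, defined for every medium,
{\em local} if for every $N$
\begin{align}
\|1_zK1_y\|&\le C_Ne^{-Nw(|z-y|)},\label{l1}\\
\|1_z(K-K')1_y\|&\le C_Ne^{-Nw(L_z)},\label{l2}
\end{align}
with $C_N$ independent of the media. We must show that $\Psi$ and $h$
are local.

The operators $S$, $W$ and $TW$ are local, because they act cell by
cell and a cell is fixed by the sites within $2R$. For $P$ and $TP$ we
use the finite speed of light, as in Ref.~\cite{cgt}. Consider the
self-adjoint operator
\[
\mathcal D=\begin{pmatrix}0&T^\dagger\\T&0\end{pmatrix}.
\]
Since $\epsilon\ge1$, a bounded real Lipschitz function $\varphi$ obeys
$\|e^\varphi\mathcal De^{-\varphi}-\mathcal D\|\le
\|\nabla\varphi\|_\infty$ in all three cases. Hence
$\|e^\varphi e^{it\mathcal D}e^{-\varphi}\|\le
e^{|t|\|\nabla\varphi\|_\infty}$. Taking for $\varphi$ ever larger
multiples of a truncated distance function shows that $e^{it\mathcal D}$
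moves supports by at most $|t|$. A wave started in cube $z$ thus solves
the equations of both media until it reaches the region where they
differ. By uniqueness, $e^{it\mathcal D}1_z=e^{it\mathcal D'}1_z$ for
$|t|<L_z-\sqrt d$, and the adjoint relation holds too. Now $P$ is a
block of $g(\mathcal D)=\int\hat g(t)e^{it\mathcal D}dt$, and $TP$ is a
block of $\mathcal Dg(\mathcal D)=i\int\hat g'(t)e^{it\mathcal D}dt$.
Only times $|t|\ge|z-y|-\sqrt d$ contribute to Eq.~(\ref{l1}), and only
times $|t|\ge L_z-\sqrt d$ to Eq.~(\ref{l2}). By Eq.~(\ref{ghat}), $P$
and $TP$ are local.

Sums, adjoints and products of local operators are local. Indeed, the
geometric mean of Eqs.~(\ref{l1}) and (\ref{l2}) bounds the blocks of
$K-K'$ by $C_Ne^{-N[w(L_z)+w(|z-y|)]}$ for every $N$. Subadditivity gives
$|w(L_z)-w(L_y)|\le w(|z-y|)$, so $L_z$ and $L_y$ can be exchanged in
this bound. For a product we write
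$K_1K_2-K_1'K_2'=(K_1-K_1')K_2+K_1'(K_2-K_2')$ and sum over the
intermediate cube. The sums converge because $w(r)\ge\ln(1+r)$. For the
same reason local operators are uniformly bounded.

It remains to treat the two inverses in Eq.~(\ref{orb}), which we do by
a variant of the Combes--Thomas argument \cite{ct}. Let $K$ be local and
self-adjoint, and let $\zeta$ stay at a distance at least $\tau>0$ from
its spectrum in every medium. Fix $N$ and a cube $y$. Set
$v(r)=\min\{\eta r,Nw(r)\}$, and let $\varphi$ equal
$v(\min\{|z-y|,L\})$ on cube $z$. Since $v$ is increasing and
subadditive,
\[
\|e^\varphi Ke^{-\varphi}-K\|\le C\sum_{z}
e^{-(N+d+1)w(|z|)}\big(e^{v(|z|)}-1\big).
\]
By dominated convergence this is below $\tau/2$ for small $\eta$,
uniformly in $y$, $L$ and the medium. Then
$\|e^\varphi(K-\zeta)^{-1}e^{-\varphi}\|\le2/\tau$, and for large $L$ we
obtain
\[
\|1_z(K-\zeta)^{-1}1_y\|\le(2/\tau)\,e^{-v(|z-y|)} .
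\]
Because $w(r)/r\to0$, the difference $Nw-v$ is bounded. This gives
Eq.~(\ref{l1}) for $(K-\zeta)^{-1}$. Equation~(\ref{l2}) follows from
the resolvent identity, summed as for a product. In particular $G^{-1}$
is local, and so are $\Phi$ and $T\Phi$. The nonzero spectrum of
$\Phi^\dagger\Phi$ lies in a fixed interval $[1,C]$, so a contour
integral around it shows that $(\Phi^\dagger\Phi)^{-1/2}$ is local.
Hence $\Psi$, $T\Psi$ and $h$ are local, which proves (ii) and (iii).

In case (iv) the spectrum of $\mathcal D$ stays at a distance $\delta$
from $\pm(\Omega+\delta)$, and on it $g$ equals the indicator function
used above. Let $g_L$ be that indicator convolved with a Gaussian of
variance $1/L$, where $L\ge1$. On the spectrum,
$(1+|x|)|g(x)-g_L(x)|$ is exponentially small in $L$. So are the
integrals of $|\hat g_L|$ and $|\hat g_L'|$ over $|t|\ge L$, because of
the factor $e^{-t^2/2L}$. The finite speed argument then gives
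Eqs.~(\ref{l1}) and (\ref{l2}) for $P$ and $TP$, with some $\gamma r$ in
place of $Nw(r)$. The later steps go through with $v(r)=\eta r$. Each of
them may reduce $\gamma$, but there are only finitely many. This proves
(iv).

We now establish Eq.~(\ref{sample}), first for an arbitrary cutoff. Let
the $\chi_m$ span the polynomials of degree at most $p$, vector valued
in 3D. With $\vartheta=\max\{0,1-r^2/b^2\}$, the matrix
$\int\vartheta\chi_m\cdot\chi_l$ is positive definite, so there is a
dual set $\phi_m$ in the span of the $\vartheta\chi_m$. The radial map
from the unit ball onto a cell is bi-Lipschitz, with constants fixed by
$b$ and $R$. Functions in $H^1(C_i)$ therefore extend to the ball of
radius $R$ with a uniform bound. On that ball, Rellich's theorem and the
density of polynomials show that polynomial approximation converges in
$L^2$, uniformly on bounded sets of $H^1$. Finally, the Gram matrix of
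the $\chi_m$ on $C_i$ is bounded below by the one on the ball of radius
$b$, so the moments $(Su)_{im}$ control the best polynomial
approximation to $u$ on $C_i$. Summing over cells,
\[
\int|u|^2\le C_p\|Su\|^2+\eta_p\int(|\nabla u|^2+|u|^2),
\]
where $\eta_p\to0$ as $p\to\infty$. For $u\in\mathcal E(\Omega_1)$, the
last integral is at most $(\epsilon_0\Omega_1^2+1)\|u\|^2$ and the left
side is at least $\|u\|^2/\epsilon_0$. A large enough $p$ gives
Eq.~(\ref{sample}). This completes the proof of (i)--(iv).

For E-polarized waves, the modes of a single rod give a much smaller
basis. Suppose that $\epsilon=1$ outside the disks of radius $\alpha<b$
about the sites. Inside them $\epsilon$ may be anything between $1$ and
$\epsilon_0$. For a frequency $k>\Omega_1$ define
\begin{gather}
A=\frac{R^2-b^2}2,\qquad B=\frac{R^2}2\ln\frac Rb-\frac A2,\nonumber\\
\beta=\frac{k^2A}{1-k^2B},\quad \lambda=\ln\frac b\alpha,\quad
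\mu=\sqrt{4-k^2b^2}.
\end{gather}
Let $x_*=3.0542\ldots$ be the first positive zero of $J_2'$. The
conditions in (v) are that, for some such $k$,
\begin{gather}
k^2B<1,\qquad kb<2,\qquad \sqrt{\epsilon_0}\,k\alpha\le x_*,
\label{c1}\\
\beta\le\mu\tanh\mu\lambda,\label{c2}\\
(2/7+\lambda)\,[\beta+k^2(b^2-\alpha^2)/2]\le1.\label{c3}
\end{gather}

To prove (v), follow a ray from a site to the boundary of its cell, at
$r=\rho\le R$. Let $I=\int_b^\rho|u'|^2r\,dr$. The Schwarz inequality
gives $|u(r)|\le|u(b)|+[I\ln(r/b)]^{1/2}$. Since $A=\int_b^Rr\,dr$ and
$B=\int_b^Rr\ln(r/b)\,dr$,
\begin{align*}
k^2\int_b^\rho|u|^2r\,dr&\le k^2\big(\sqrt A\,|u(b)|+\sqrt{BI}\big)^2\\
&\le\beta|u(b)|^2+I .
\end{align*}
We integrate over the angle and drop the angular derivative for $r>b$.
This shows that $\int_{C_i}(|\nabla u|^2-k^2\epsilon|u|^2)$ is at least
\begin{equation}
Q[u]=\int_{r<b}\!(|\nabla u|^2-k^2\bar\epsilon|u|^2)
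-\beta\int_0^{2\pi}\!|u(b,\theta)|^2d\theta ,
\end{equation}
where $\bar\epsilon=\epsilon_0$ for $r<\alpha$ and $\bar\epsilon=1$
otherwise. The form $Q$ describes one rod inside a wall with a mixed
boundary condition, and it no longer depends on the arrangement. In the
norm weighted by $\bar\epsilon$ its spectrum is discrete and bounded
below. It separates into angular channels $l=0,1,2,\dots$, in which we
count the negative eigenvalues.

For $l\ge2$ the lowest Neumann eigenvalue of the disk $r<\alpha$ is at
least $(x_*/\alpha)^2$. By Eq.~(\ref{c1}) the rod makes a nonnegative
contribution. In the variable $s=\ln(r/\alpha)$, the shell
$\alpha<r<b$ contributes at least
\[
\int_0^\lambda(|\partial_su|^2+\mu^2|u|^2)\,ds
\ge\mu\tanh(\mu\lambda)\,|u(b)|^2 ,
\]
the minimizer being $\cosh\mu s$. By Eq.~(\ref{c2}) these channels have
no negative eigenvalue.

For $l=0$, the Bessel recurrences and $J_2'(x_*)=0$ give
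\[
\kappa\equiv\frac{x_*J_0'(x_*)}{J_0(x_*)}=\frac{2x_*^2}{x_*^2-4}
>\frac72 .
\]
The function $J_0(x_*r/\alpha)$ has one node in the rod. By Sturm's
theorem it is the second radial eigenfunction for the boundary condition
$\alpha u'=\kappa u$. If $u$ is orthogonal in the rod to the first one,
the rod therefore contributes at least $\frac72|u(\alpha)|^2$. Put
$I_0=\frac72|u(\alpha)|^2+\int_\alpha^b|u'|^2r\,dr$. The Schwarz
inequality gives $|u|^2\le(2/7+\lambda)I_0$ throughout the shell. By
Eq.~(\ref{c3}), the negative terms from the shell and the wall add up to
at most $I_0$. So $Q\ge0$ on a subspace of codimension one, and this
channel has at most one negative eigenvalue. The same holds for each of
the two $l=1$ channels, whose centrifugal term is positive.

Let $u_1,u_2,u_3$ be the lowest eigenfunctions of $Q$ of type $s$,
$p_x$ and $p_y$. Take $\chi_m\propto\bar\epsilon u_m$, extended by zero,
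and $\phi_m\propto\vartheta u_m$. Angular symmetry gives the required
orthogonality. All other eigenvalues of $Q$ are nonnegative, so
$Q[u]\ge-M\sum_m|(Su)_{im}|^2$ for a constant $M>0$. Summing over cells,
\begin{equation}
M\|Su\|^2\ge k^2\|u\|^2-\|Tu\|^2 .
\end{equation}
This gives Eq.~(\ref{sample}) with
$\sigma=\min\{1,(k^2-\Omega_1^2)/M\}$, and proves (v).

In 3D the longitudinal modes must be told apart from the physical ones.
Such auxiliary modes were used in Ref.~\cite{tetb} to regularize the
zero frequency singularity of periodic crystals. Let
$\Lambda=\mathbb R^3$ and let $\Pi$ project on gradient fields. The form
$\|Tu\|^2$ splits into transverse and longitudinal parts, so $\Pi$
commutes with $H$. The matrix
$\Gamma=(\nabla\cdot\Psi)^\dagger(\nabla\cdot\Psi)$ is local, since
$\nabla\cdot\Psi$ is a component of $T\Psi$. As in Eq.~(\ref{inter}),
$\Gamma\Psi^\dagger\psi=\Psi^\dagger H\Pi\psi$ for
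$\psi\in\mathcal E(\Omega)$. Below the cutoff, $\Gamma$ therefore
commutes with $h$, and the Maxwell fields are exactly the TB states
that obey the lattice Gauss law $\Gamma\xi=0$.

Condition (\ref{ingham}) cannot be relaxed. We use Levinson's theorem
\cite{levinson}: if $w$ is increasing and the integral in
Eq.~(\ref{ingham}) diverges, an integrable function whose Fourier
transform is $O(e^{-w(|s|)})$ cannot vanish on an interval unless it is
zero. Take a Bravais lattice of empty sites, and suppose that a
translation invariant model with finite $n$ obeys (i) and (ii) for
every multiple of such a $w$. For small Bloch vectors $t\hat x$, the
number $t^2$ is an eigenvalue of the Bloch matrix $h(t\hat x)$. Hence
$e^{-t^2}\det[h(t\hat x)-t^2]$ vanishes near $t=0$. By subadditivity
its Fourier transform is $O(e^{-w})$, so it vanishes for all $t$. This
is impossible, because $h$ is bounded. The same argument applies if
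(ii) holds for $w$ alone: the transform is then bounded by $e^{-w/2}$
times a polynomial, and the polynomial can be absorbed by using the
increasing minorant
$\max\{0,w(r)/2-C\ln(1+r)\}$ whenever $w(r)/\ln(1+r)$ increases to
infinity. In particular, neither exponential decay nor
$\exp(-r/\ln r)$ can hold for all media.

The matrix elements can be computed from finite clusters. Let $h^{[i]}$
be the Hamiltonian of the cluster formed by the sites within $L$ of
$\vec r_i$. By Eq.~(\ref{orb}) it requires only the finitely many
cluster modes below $\Omega_1$. Set
$h^{(L)}_{ij}=(h^{[i]}_{ij}+h^{[j]}_{ij})/2$ for
$|\vec r_i-\vec r_j|\le L$, and zero otherwise. The cluster coincides
with the full medium within $L-R$ of $\vec r_i$, and each row of
$h^{(L)}$ has $O(L^d)$ blocks. Summing Eqs.~(\ref{l1}) and (\ref{l2})
along rows gives
\begin{equation}
\|h-h^{(L)}\|\le\Delta_L\equiv Ce^{-w(L)} .
\label{patch}
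\end{equation}
Below $\Omega^2-\Delta_L$, every point in the spectrum of either $H$ or
$h^{(L)}$ is then within $\Delta_L$ of the spectrum of the other,
whatever the size of the sample. This is the counterpart of the patch
approximation of Ref.~\cite{ammari}, with no residual error from the
finite contrast.

Finally, we apply (v) to the material used as a test in
Ref.~\cite{lses}. It has $\epsilon_0=100$ and filling ratio $f=0.2$ on a
square lattice of constant $a$, so that $\alpha=0.2523a$. We take
$b=3a/8$, $R=a$ and $ka=1.2$. Table~I shows that all conditions hold.
\begin{center}
TABLE I. The two sides of the conditions for $n=3$.\\[2pt]
\begin{tabular}{|c||c|c|}
\hline
Condition & Left & Right\\
\hline\hline
$k^2B<1$ & 0.397 & 1\\
\hline
$kb<2$ & 0.45 & 2\\
\hline
$\sqrt{\epsilon_0}\,k\alpha\le x_*$ & 3.028 & 3.054\\
\hline
Eq.~(\ref{c2}) & 1.03 & 1.26\\
\hline
Eq.~(\ref{c3}) & 0.74 & 1\\
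\hline
\end{tabular}
\end{center}
Three orbitals per site are therefore exact up to any cutoff with
$\omega a/c<1.2$, for every arrangement whose sites are at least $3a/4$
apart and leave no hole of radius larger than $a$. According to
Ref.~\cite{lses}, the $s$ band and the two $p$ bands end near
$\omega a/c=1.03$. The window thus contains all three, and no smaller
basis could reproduce it. The allowed arrangements include the whole
path of the displaced rod in the $3\times3$ supercell of
Ref.~\cite{lses}, for which $h$ is a $27\times27$ Bloch matrix. They
also include lattices in which every rod is moved by up to $a/8$ and
then thinned, given a lower dielectric constant, or removed. The linear
branch at low frequency is exact without an added plane wave.

A transferable TB description of PBG materials thus exists without
narrow bands or wide gaps. Since Eq.~(\ref{exact}) preserves the
spectral type and the time evolution, impurity states and the
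localization of light below the cutoff can be studied on the lattice
with no loss. We have not optimized the constants or computed the matrix
elements numerically, so our bounds do not show that first and second
neighbors suffice in practice. Nor have we minimized $n$ for H-polarized
waves or in 3D, where a count based on the Mie modes of a single
scatterer would be the natural next step.

\begin{thebibliography}{99}
\bibitem{review} J.~Li {\em et al.}, {\em Tight-binding photonics},
arXiv:2508.04465.
\bibitem{confined} J.~Li {\em et al.}, Laser Photonics Rev. {\bf 18},
2300543 (2024); A.~Li, J.~Li, T.~Xiao and B.~Xie, arXiv:2610.25655.
\bibitem{lses} E.~Lidorikis, M.~M.~Sigalas, E.~N.~Economou and
C.~M.~Soukoulis, Phys. Rev. Lett. {\bf 81}, 1405 (1998).
\bibitem{tang} M.~S.~Tang, C.~Z.~Wang, C.~T.~Chan and K.~M.~Ho,
Phys. Rev. B {\bf 53}, 979 (1996).
\bibitem{busch} K.~Busch {\em et al.}, J. Phys.: Condens. Matter
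{\bf 15}, R1233 (2003).
\bibitem{ammari} H.~Ammari, B.~Miao and J.~Qiu, arXiv:2605.30951;
H.~Ammari, B.~Li, B.~Miao, J.~Qiu and L.~Vrabac, arXiv:2608.26906.
\bibitem{souza} I.~Souza, N.~Marzari and D.~Vanderbilt, Phys. Rev. B
{\bf 65}, 035109 (2001).
\bibitem{quambo} W.~C.~Lu {\em et al.}, Phys. Rev. B {\bf 70}, 041101
(2004); X.~Qian {\em et al.}, Phys. Rev. B {\bf 78}, 245112 (2008).
\bibitem{cornean} H.~Cornean, D.~Gontier, A.~Levitt and D.~Monaco,
Ann. Henri Poincar\'e {\bf 20}, 1367 (2019).
\bibitem{lsw} J.~Lu, K.~D.~Stubbs and A.~B.~Watson, arXiv:2003.06676,
and references therein.
\bibitem{sampling} H.~G.~Feichtinger and K.~Gr\"ochenig, SIAM J. Math.
Anal. {\bf 23}, 244 (1992); I.~Z.~Pesenson, arXiv:1901.08726.
\bibitem{kp} G.~Kerkyacharian and P.~Petrushev, arXiv:1210.6237.
\bibitem{lowdin} P.-O.~L\"owdin, J. Chem. Phys. {\bf 18}, 365 (1950).
\bibitem{ingham} A.~E.~Ingham, J. London Math. Soc. {\bf 9}, 29 (1934).
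\bibitem{cgt} J.~Cheeger, M.~Gromov and M.~Taylor, J. Differential
Geom. {\bf 17}, 15 (1982).
\bibitem{ct} J.~M.~Combes and L.~Thomas, Commun. Math. Phys. {\bf 34},
251 (1973). For subexponential weights see K.~Gr\"ochenig and
M.~Leinert, Trans. Amer. Math. Soc. {\bf 358}, 2695 (2006).
\bibitem{tetb} T.~Christensen, H.~C.~Po, J.~D.~Joannopoulos and
M.~Solja\v{c}i\'c, Phys. Rev. X {\bf 12}, 021066 (2022);
A.~Morales-P\'erez {\em et al.}, arXiv:2305.18257.
\bibitem{levinson} N.~Levinson, {\em Gap and Density Theorems}
(American Mathematical Society, New York, 1940).
\end{thebibliography}
\end{document}
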